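\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On a reflection proof of Mironov's theorems on
Hamiltonian--minimal and minimal Lagrangian immersions
in $\C^n$ and $\C P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

In this note we give a short proof of the theorems of Mironov [1] which
attach Hamiltonian--minimal ($H$-minimal) and minimal Lagrangian immersions
to intersections of real quadrics. We obtain $H$-minimality from a sign:
complex conjugation reverses the symplectic form, but does not change a
Hamiltonian that has been averaged over the torus. We obtain minimality from
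the trace of a diagonal matrix. The same argument serves in $\C^n$ and in
projective space, and its main tool is the first variation formula.

Let $P$ be a K\"ahler manifold with metric $(\cdot,\cdot)$, complex structure
$J$ and symplectic form $\omega=(J\cdot,\cdot)$. An immersion $\psi:L\to P$
is Lagrangian when $J$ carries its tangent spaces onto its normal spaces.
A vector field $W$ along $\psi$ determines the one-form
$\omega_W=\omega(W,\psi_*\,\cdot)$ on $L$, and $W$ is Hamiltonian when this
form is exact. If $W$ has compact support, the variation of volume along $W$
equals
\begin{equation}\label{var}
 -\int_L (H,W)\,d{\rm vol},
\end{equation}
where the mean curvature vector $H$ is the trace of the second fundamental
form and $d{\rm vol}$ is the Riemannian measure. Following Oh [2], one calls
a Lagrangian immersion $H$-minimal when \eqref{var} is zero for every
compactly supported Hamiltonian field. It is minimal when $H=0$.

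We recall the construction of [1] in matrix notation. Fix
$e_1,\dots,e_n\in\Z^{n-k}$ and $d\in\R^{n-k}$. Let $M\subset\R^n$ be the
nonempty $k$-dimensional manifold defined by the $n-k$ scalar equations
\begin{equation}\label{quad}
 e_1u_1^2+\dots+e_nu_n^2=d.
\end{equation}
As in [1], smoothness means that the gradients of these equations are
independent on $M$. Singular solutions, such as the vertex of a cone, are
left out. Put
$$
 e=e_1+\dots+e_n,\qquad
 A_y=\diag\bigl((e_1,y),\dots,(e_n,y)\bigr),\quad y\in\R^{n-k}.
$$
Then $\tr A_y=(e,y)$, and \eqref{quad} says that $(A_yu,u)=(d,y)$ for all
$y$. Independence of the gradients says that
\begin{equation}\label{normal}
 y\mapsto A_yu \quad\text{is an isomorphism}\quad \R^{n-k}\to N_uM,
\end{equation}
where $N_uM$ is the normal space of $M$ in $\R^n$.

Let $\Lambda$ be the lattice generated by $e_1,\dots,e_n$, which has full
rank by \eqref{normal}, and let $\Lambda^*$ be its dual. The unitary matrices
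$\exp(\pi iA_y)$ form a torus $T^{n-k}\cong\R^{n-k}/2\Lambda^*$. The real
matrices in this torus have diagonal entries $\pm1$ and form the finite
subgroup $\Gamma\cong\Lambda^*/2\Lambda^*$. We let $\Gamma$ act on
$M\times T^{n-k}$ by $\gamma(u,g)=(\gamma u,\gamma g)$ and set
$$
 \varphi:M\times T^{n-k}\to\C^n,\qquad \varphi(u,g)=gu.
$$
The space $\C^n$ carries its standard flat K\"ahler structure.

\begin{theorem}[Mironov]
The action of $\Gamma$ is free, and $\varphi$ descends to an $H$-minimal
Lagrangian immersion
$$
 \psi_1:M_1=(M\times T^{n-k})/\Gamma\to\C^n.
$$
This immersion is minimal if and only if $e=0$.
\end{theorem}

Two kinds of proof are known to us. The proof in [1] computes the Lagrangian
angle $\beta$, checks that it is harmonic in the induced metric, and applies
the identity $d\beta=\omega_H$, taken from Wolfson [3]. The necessity of
$e=0$ is not stated in [1], but can be read from the formula for $\beta$
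there. The minimal examples coming from one quadric had appeared in the work
of Joyce [4].

The second kind rests on a theorem of Dong [5], which transfers
$H$-minimality to the symplectic quotient equipped with the metric of Hsiang
and Lawson [6]. Mironov and Panov [7, 8] noticed that it applies when the
quotient is a smooth toric manifold: $M_1$ then lies over the fixed set of
complex conjugation, which is totally geodesic. Kotelskiy [9] gave a detailed
proof along these lines, and it is the one closest to ours. This route gives
$H$-minimality, but does not address the assertion about $e=0$. Tyurin [10]
has extended the construction to K\"ahler--Einstein manifolds with a torus
action.

We borrow two ideas from these works: the restriction to invariant variations
[5, 6] and the use of complex conjugation [8, 9]. Our simplification is to
let conjugation act on the immersed manifold itself and to use the fact that
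it reverses $\omega$. The Lagrangian angle and the Laplacian are then not
needed, and neither are the symplectic quotient, its modified metric, or any
assumption on its smoothness. The outcome is the following lemma.

\begin{lemma}
Let a torus $G$ act on $P$ by isometries preserving $\omega$, and let $c$ be
an isometry of $P$ such that
$$
 c^*\omega=-\omega,\qquad c(gp)=g^{-1}c(p)\quad (g\in G,\ p\in P).
$$
Let $S\subset P$ be a submanifold fixed pointwise by $c$, and suppose that
$\varphi(p,g)=gp$ is a Lagrangian immersion of $S\times G$. Then $\varphi$ is
$H$-minimal, and $c_*H=H$ at the points $(p,1)$.
\end{lemma}

Suppose now that $d=0$. Then $M$ is a cone, and
$\widehat M=(M\setminus\{0\})/\R^*$ is a $(k-1)$-dimensional submanifold of
$\R P^{n-1}$. Put $M_2=(\widehat M\times T^{n-k})/\Gamma$ and
$$
 \psi_2:M_2\to\C P^{n-1},\qquad \psi_2([u],g)=[gu],
$$
where $\C P^{n-1}$ carries the Fubini--Study structure.

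\begin{theorem}[Mironov]
The map $\psi_2$ is a Lagrangian immersion and is $H$-minimal. It is minimal
if and only if $e=0$.
\end{theorem}

For this theorem [1] constructs, by means of the Hopf fibration, a section of
the canonical bundle that is parallel along the immersion. One can also pass
between cones and projective space through Legendrian submanifolds of the
sphere, as do Castro, Li and Urbano [11]. In our argument it is enough to
drop one vector from the frame used for Theorem 1.

Section 2 contains the proof of Lemma 1. Sections 3 and 4 contain the proofs
of Theorems 1 and 2, each followed by an example.

\section{Proof of Lemma 1}

Give $L=S\times G$ the induced metric, and consider the maps of $L$
$$
 h(p,g)=(p,hg)\quad(h\in G),\qquad \tau(p,g)=(p,g^{-1}).
$$
They satisfy $\varphi\circ h=h\circ\varphi$ and
$\varphi\circ\tau=c\circ\varphi$. Hence they are isometries of $L$, and
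$H\circ h=h_*H$, $H\circ\tau=c_*H$. Since $\tau$ fixes $(p,1)$, we get
$c_*H=H$ there. Since $h$ preserves $\omega$ and $c$ reverses it, we also get
\begin{equation}\label{sym}
 h^*\omega_H=\omega_H,\qquad \tau^*\omega_H=-\omega_H.
\end{equation}

Let $W$ be a compactly supported field with $\omega_W=df$. As $\varphi$ is
Lagrangian, the map $W\mapsto\omega_W$ annihilates tangent vectors and is
isometric on normal vectors. So the variation \eqref{var} equals $-I(f)$,
where
$$
 I(f)=\int_L(\omega_H,df)\,d{\rm vol}.
$$
The linear functional $I$ is defined whenever $df$ has compact support, and
\eqref{sym} gives
$$
 I(f\circ h)=I(f),\qquad I(f\circ\tau)=-I(f).
$$
Let $f_0=\int_G f\circ h\,dh$ be the mean of $f$ over $G$. Since $G$ is
compact, $df_0$ has compact support. The function $f_0$ depends on $p$ alone,
so $f_0\circ\tau=f_0$. Therefore
$$
 I(f)=I(f_0)=I(f_0\circ\tau)=-I(f_0),
$$
and $I(f)=0$. This proves Lemma 1.

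\section{Immersions in $\C^n$ (Theorem 1)}

To find $H$ we use the trace of the classical Weingarten formula.

\begin{lemma}
If a function $\mu$ on $P$ is constant on an immersed submanifold with
orthonormal tangent frame $\{\xi_j\}$, then
$$
 (H,\grad\mu)=-\sum_j\Hess\mu\,(\xi_j,\xi_j).
$$
\end{lemma}

{\sc Proof.} Differentiating $(\xi_j,\grad\mu)=0$ along $\xi_j$ gives
$(\nabla_{\xi_j}\xi_j,\grad\mu)=-\Hess\mu\,(\xi_j,\xi_j)$. Now sum over $j$,
and recall that $\grad\mu$ is normal and $H$ is the normal part of
$\sum_j\nabla_{\xi_j}\xi_j$. This proves Lemma 2.

\medskip

{\sc Proof of Theorem 1.} The group $\Gamma$ acts on the second factor by
translations, so it acts freely. As $\gamma^2=1$, we have
$\varphi(\gamma u,\gamma g)=\varphi(u,g)$. Thus $\varphi$ is the composition
of $\psi_1$ with a finite covering. Compactly supported Hamiltonian fields
lift to such fields on a finite covering, so it suffices to prove the
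assertions for $\varphi$. Moreover, $\varphi$ commutes with the unitary action
of $T^{n-k}$, so pointwise assertions need only be checked at the points
$(u,1)$.

At such a point the differential is
\begin{equation}\label{diff}
 \varphi_*(v,y)=v+\pi iA_yu,\qquad v\in T_uM,\quad y\in\R^{n-k}.
\end{equation}
By \eqref{normal} it is an isomorphism onto $T_uM\oplus iN_uM$. Take an
orthonormal basis $v_1,\dots,v_n$ of $\R^n$ whose first $k$ vectors span
$T_uM$. The image of $\varphi_*$ is the real span of
\begin{equation}\label{frame}
 (\xi_1,\dots,\xi_n)=(v_1,\dots,v_k,\,iv_{k+1},\dots,iv_n),
\end{equation}
which is a unitary basis of $\C^n$. Hence $\varphi$ is a Lagrangian
immersion.

Apply Lemma 1 with $S=M$, $G=T^{n-k}$ and $c(z)=\bar z$. It shows that
$\varphi$ is $H$-minimal and that $H$ is a real vector at $(u,1)$. Being
orthogonal to $T_uM$, this vector lies in $N_uM$.

The function $\mu(z)=\frac12(A_yz,z)$ is invariant under the torus and
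constant on $M$, so it is constant on the image of $\varphi$. At $u$ we have
\begin{equation}\label{hess}
 \grad\mu=A_yu,\qquad \Hess\mu\,(\xi,\xi)=(A_y\xi,\xi).
\end{equation}
Lemma 2, applied to the frame \eqref{frame}, gives
\begin{equation}\label{mean}
 (H,A_yu)=-\sum_{j=1}^n(A_yv_j,v_j)=-\tr A_y=-(e,y).
\end{equation}
The vectors $A_yu$ fill the space $N_uM$, which contains $H$. So $H=0$ if and
only if $e=0$. This proves Theorem 1.

\medskip

Example 1. Let $M$ be a single quadric $m_1u_1^2+\dots+m_nu_n^2=1$ with
$m_j\in\Z$. Then $N_uM$ is a line, and \eqref{mean} gives, at the point
$z=gu$,
$$
 H=-\frac{m_1+\dots+m_n}{m_1^2|z_1|^2+\dots+m_n^2|z_n|^2}\,
 (m_1z_1,\dots,m_nz_n).
$$
For $n=1$ this is the curvature vector $-z/|z|^2$ of a circle. For $n=2$ and
$(m_1,m_2)=(1,2)$ it is the mean curvature of the immersed Klein bottle of
[1, Example 1].

\section{Immersions in $\C P^n$ (Theorem 2)}

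A constant factor in the metric does not affect the theorem, so we take the
Fubini--Study metric of holomorphic sectional curvature $4$. For a unit vector
$u$, the tangent space at $[u]$, with its metric and complex structure, is
then the Hermitian complement $u^\perp\subset\C^n$. The geodesic with unit
initial velocity $\xi\in u^\perp$ is $[u\cos t+\xi\sin t]$.

\medskip

{\sc Proof of Theorem 2.} As in Section 3, $\Gamma$ acts freely, and we may
work with the map $\widehat\varphi([u],g)=[gu]$ on the finite covering
$\widehat M\times T^{n-k}$, checking pointwise assertions at $([u],1)$ with
$u\in M$, $|u|=1$.

Since $M$ is a cone, $u\in T_uM$, and we may take $v_1=u$ in \eqref{frame}.
Then $v_2,\dots,v_k$ span $T_{[u]}\widehat M$, and $iN_uM\subset u^\perp$.
So the differential of $\widehat\varphi$ is again given by \eqref{diff}, and
it is an isomorphism onto the real span of $\xi_2,\dots,\xi_n$. These vectors
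form a unitary basis of $u^\perp$, hence $\widehat\varphi$ is a Lagrangian
immersion.

Apply Lemma 1 with $S=\widehat M$ and $c[z]=[\bar z]$. It shows that
$\widehat\varphi$ is $H$-minimal and that $H\in u^\perp$ is a real vector.
Being orthogonal to $v_1,\dots,v_k$, this vector lies in $N_uM$.

The function $\mu[z]=(A_yz,z)/(2|z|^2)$ vanishes on the image of
$\widehat\varphi$, because $d=0$. In particular $(A_yu,u)=0$, so
$$
 \mu[u\cos t+\xi\sin t]
 =(A_yu,\xi)\sin t\cos t+\tfrac12(A_y\xi,\xi)\sin^2t.
$$
The first two derivatives at $t=0$ show that \eqref{hess} holds at $[u]$.
Lemma 2 therefore gives the sum in \eqref{mean} without its term $j=1$. That
term is $(A_yu,u)=0$, so again $(H,A_yu)=-(e,y)$ for all $y$. Thus $H=0$ if
and only if $e=0$. This proves Theorem 2.

\medskip

Example 2. For the cone $m_1u_1^2+\dots+m_{n-1}u_{n-1}^2=m_nu_n^2$ with
positive integers $m_j$ [1, Example 7], we obtain
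$$
 |H|=\frac{|m_1+\dots+m_{n-1}-m_n|}{\sqrt{m_1^2u_1^2+\dots+m_n^2u_n^2}},
 \qquad |u|=1.
$$
For $n=2$ the image is the circle of geodesic radius $\theta$ about $[1:0]$
on the sphere $\C P^1$ of radius $\frac12$, where $\tan^2\theta=m_1/m_2$. The
formula gives $|m_1-m_2|/\sqrt{m_1m_2}=2|\cot2\theta|$, which is the geodesic
curvature of this circle.

\vskip7mm

{\bf BIBLIOGRAPHY}

\vskip3mm

[1] Mironov, A. E. New examples of Hamilton-minimal and minimal Lagrangian
manifolds in $\C^n$ and $\C P^n$ // Sb. Math. 2004. V. 195. N. 1. P. 85--96.
arXiv:math/0309128.

[2] Oh, Y.-G. Volume minimization of Lagrangian submanifolds under
Hamiltonian deformations // Math. Z. 1993. V. 212. P. 175--192.

[3] Wolfson, J. Minimal Lagrangian diffeomorphisms and the Monge--Amp\`ere
equation // J. Differential Geom. 1997. V. 46. P. 335--373.

[4] Joyce, D. Constructing special Lagrangian $m$-folds in $\C^m$ by evolving
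quadrics // Math. Ann. 2001. V. 320. P. 757--797. arXiv:math/0008155.

[5] Dong, Y. Hamiltonian-minimal Lagrangian submanifolds in Kaehler manifolds
with symmetries // Nonlinear Anal. 2007. V. 67. P. 865--882.
arXiv:math/0412229.

[6] Hsiang, W.-Y., and Lawson, H. B. Minimal submanifolds of low
cohomogeneity // J. Differential Geom. 1971. V. 5. P. 1--38.

[7] Mironov, A. E., and Panov, T. E. Intersections of quadrics, moment-angle
manifolds, and Hamiltonian-minimal Lagrangian embeddings // Funct. Anal.
Appl. 2013. V. 47. N. 1. P. 38--49. arXiv:1103.4970.

[8] Mironov, A. E., and Panov, T. E. Hamiltonian-minimal Lagrangian
submanifolds in toric varieties // Russian Math. Surveys. 2013. V. 68. N. 2.
P. 392--394. arXiv:1301.2679.

[9] Kotelskiy, A. Minimal and Hamiltonian-minimal submanifolds in toric
geometry // arXiv:1307.8140.

[10] Tyurin, N. A. Examples of Hamiltonian-minimal Lagrangian submanifolds in
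${\rm Gr}(r,n)$ // Izv. Math. 2025. V. 89. N. 2. P. 359--371.

[11] Castro, I., Li, H., and Urbano, F. Hamiltonian-minimal Lagrangian
submanifolds in complex space forms // Pacific J. Math. 2006. V. 227. N. 1.
P. 43--63. arXiv:math/0412046.

\end{document}
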